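\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\one}{(\bullet)}
\newcommand{\two}{(\bullet\bullet)}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Dual surjunctivity over arbitrary universes]{Dual surjunctivity of symbolic group varieties over arbitrary universes}
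\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group and let $X$ be an algebraic group over an algebraically closed field $K$. Phung proved that post-surjective algebraic group cellular automata $X^G\to X^G$ are weakly pre-injective when $G$ is sofic and $K$ is uncountable. In characteristic zero, we determine all pairs $(G,X)$ for which this conclusion holds. It holds for every $G$ exactly when $X$ has no nontrivial finite abelian direct factor. In positive characteristic, we classify the connected and the affine alphabets for which it holds for every $G$, unless $K=\overline{\F}_p$. For sofic groups, we remove the hypothesis on $K$. Finally, we determine the fields over which surjectivity and weak pre-injectivity are equivalent for all amenable $G$ and all $X$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group, the \emph{universe}, and let $A$ be a set, the \emph{alphabet}. A \emph{cellular automaton} is a map $\tau\colon A^G\to A^G$ of the form
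\[
\tau(c)(h)=\mu\big((c(hg))_{g\in M}\big),
\]
where the \emph{memory set} $M\subset G$ is finite and $\mu\colon A^M\to A$ is a map. Configurations that differ at finitely many sites are \emph{asymptotic}. The automaton is \emph{pre-injective} if distinct asymptotic configurations have distinct images. It is \emph{post-surjective} if every configuration asymptotic to $\tau(c)$ is the image of one asymptotic to $c$.

For finite $A$ and sofic $G$, Capobianco, Kari and Taati \cite{CKT} proved that post-surjectivity implies pre-injectivity. They proposed the same statement for all groups as a dual of Gottschalk's conjecture. Bartholdi \cite{Bar} proved the linear analogue over sofic groups.

Now let $X$ be an algebraic group over an algebraically closed field $K$, identified with $X(K)$. The class $CA_{algr}(G,X,K)$ consists of the cellular automata on $X^G$ for which $\mu$ is a homomorphism of algebraic groups. Because of isogenies, pre-injectivity has to be weakened. For finite $\Omega\subset G$, we view $X^\Omega$ as the group of configurations supported in $\Omega$. Following \cite{Ph20}, $\tau$ is \emph{$\one$-pre-injective} if $\tau(H)\neq\tau(X^\Omega)$ for every finite $\Omega$ and every proper closed subset $H\subset X^\Omega$. We call the pair $(G,X)$ \emph{dual surjunctive} if every post-surjective $\tau\in CA_{algr}(G,X,K)$ is $\one$-pre-injective.

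\begin{theorem}[Phung {\cite[Theorem A]{Ph21}}]\label{t:phung}
If $G$ is sofic and $K$ is uncountable, then $(G,X)$ is dual surjunctive.
\end{theorem}

Dual surjunctivity for finite alphabets is studied further in \cite{DG,Ph26}. In \cite{Ph21b}, Phung shows that $CA_{algr}(G,X,K)$ is directly finite if $G$ satisfies the dual conjecture for all finite group alphabets. Here \emph{directly finite} means that $ab=1$ implies $ba=1$. A ring is \emph{stably finite} if all its matrix rings are directly finite.

Kaplansky's direct finiteness conjecture was disproved in 2026 \cite{OAI,BLMM,LM}. As a result, soficity cannot simply be deleted from Theorem~\ref{t:phung}, and one has to ask which pairs are dual surjunctive. We answer this completely in characteristic zero.

\begin{theoremletter}\label{t:A}
Let $K$ have characteristic zero. Then $(G,X)$ is dual surjunctive if and only if $M_n(\F_\ell[G])$ is directly finite whenever $(\Z/\ell^k\Z)^n$ is a direct factor of $X$, with $\ell$ prime and $k,n\geq1$.

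In particular, $(G,X)$ is dual surjunctive for every group $G$ if and only if $X$ has no nontrivial finite abelian direct factor.
\end{theoremletter}

Thus connected alphabets need no hypothesis on $G$, and neither does the orthogonal group $O_{2n}$. In contrast, $(G,O_{2n+1})$ is dual surjunctive exactly when $\F_2[G]$ is directly finite.

The next result removes uncountability from Theorem~\ref{t:phung} and finds the exact class of universes for which that theorem is true.

\begin{theoremletter}\label{t:B}
Let $K$ be an algebraically closed field.
\begin{enumerate}[\rm(i)]
\item If $G$ is sofic, then $(G,X)$ is dual surjunctive for every $X$.
\item Suppose that $K$ has characteristic zero or infinite transcendence degree over its prime field. Then $(G,X)$ is dual surjunctive for every $X$ if and only if $\F_\ell[G]$ is stably finite for every prime $\ell$.
\end{enumerate}
\end{theoremletter}

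In characteristic $p>0$, unipotent groups give a second obstruction. We write $X^\circ$ for the identity component, $X_0=X/X^\circ$, $Z$ for the center, $X'$ for the commutator subgroup, and $Q=X/X'$. For $k\geq1$, let $Z_k$ be the identity component of $Z[p^k]$ and put
\[
V_k=\text{the image of }p^{k-1}Z_k\text{ in }Q^\circ/p^kQ^\circ .
\]
This is a vector group, and it is zero for large $k$.

\begin{theoremletter}\label{t:C}
Let $K\neq\overline{\F}_p$ have characteristic $p>0$. Consider the conditions:
\begin{enumerate}[\rm(a)]
\item every homomorphism $X\to Z$ induces a nilpotent endomorphism of $X_0$;
\item every surjective endomorphism of $X$ acts bijectively on each $\Lie V_k$.
\end{enumerate}
If both hold, then $(G,X)$ is dual surjunctive for every group $G$. The converse is true if $X$ is connected or affine.
\end{theoremletter}

If $X$ is defined over a finite field, its Frobenius endomorphism shows that (b) means $V_k=0$ for all $k$.

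Our last result concerns Gromov's question \cite[8.J]{Gro} on the Garden of Eden theorem over amenable groups. For connected $X$, surjectivity is equivalent to $\one$-pre-injectivity \cite{Ph20}. For general $X$, \cite[Theorem B]{Ph21} states that pre-injectivity implies surjectivity and that surjectivity implies $\one$-pre-injectivity. We strengthen the first implication over some fields and show that it fails over all the others.

\begin{theoremletter}\label{t:D}
Let $G$ be amenable, and let $K$ have characteristic zero or be equal to $\overline{\F}_p$. Then $\tau\in CA_{algr}(G,X,K)$ is surjective if and only if it is $\one$-pre-injective. Over every other algebraically closed field, there is a pre-injective, non-surjective algebraic group cellular automaton with $G=\Z$.
\end{theoremletter}

Some cases in positive characteristic are not settled here. We do not know whether Theorem~\ref{t:B}(ii) extends to finite transcendence degree, or whether Theorem~\ref{t:C} extends to $\overline{\F}_p$, even for tori. We also do not classify the alphabets that are neither connected nor affine.

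The main tool is Proposition~\ref{p:inverse}: a power of a post-surjective automaton is invertible up to an isogeny and up to maps that factor through the center. For finite abelian $X$, Theorem~\ref{t:A} is essentially due to Bradford and Fournier-Facio \cite[Theorem 1.5]{BF}. For finite products of nonabelian simple groups and $G=\Z$, a description of surjective automata by shifts, related to Lemma~\ref{l:derived}, was given by Castronuovo, Dennunzio and Margara \cite{CDM}.

Sections~\ref{s:prelim} and~\ref{s:induced} contain background material. Section~\ref{s:rigid} treats the noncommutative part of the alphabet, and Section~\ref{s:uniform} treats connected commutative alphabets. Theorems~\ref{t:A} and~\ref{t:B} are proved in Section~\ref{s:dual}, Theorem~\ref{t:C} in Section~\ref{s:p}, and Theorem~\ref{t:D} in Section~\ref{s:goe}.

\section{Preliminaries}\label{s:prelim}

\subsection{Algebraic groups}
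Algebraic groups, subgroups and kernels are reduced unless stated otherwise, and homomorphisms are algebraic. A surjective endomorphism of $X$ has finite kernel and is bijective on $X_0$. We use the following facts (see \cite{Bor} and \cite[Chapter VII]{Ser}).
\begin{enumerate}[\rm(F1)]
\item The subgroup $X'$ is closed, and it is connected if $X$ is. A subgroup generated by irreducible constructible sets through the identity is closed. Every component of $X$ contains an element of finite order.
\item Semi-abelian varieties, and connected commutative groups in characteristic zero, are divisible. Such a group of dimension $d$ has at most $m^{2d}$ points killed by $m$. If $d>0$ and $K$ is not algebraic over a finite field, it has a point of infinite order. For abelian varieties this is \cite[Theorem 10.1]{FJ}.
\item Let $C$ be connected and commutative in characteristic $p$. For large $N$, the group $p^NC$ is semi-abelian. If $pC=0$, then $C$ is a \emph{vector group} $\Ga^d$. If $p^kC=0$, then $C$ admits isogenies to and from a product of Witt vector groups $W_j$ of lengths $j\leq k$.
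\item For $j\leq k$, the group $W_j$ is both a subgroup and a quotient of $W_k$, and $W_k[p^j]=p^{k-j}W_k$. The Frobenius $F$ and the Teichm\"uller multiplications $[\lambda]$ of $W_k$ generate all endomorphisms of $W_k[p]\simeq\Ga$.
\end{enumerate}
In characteristic $p$, we write $R=\End(\Ga)=K\{F\}$, where $F\lambda=\lambda^pF$. This is a left and right principal ideal domain. Let $D$ be its skew field of fractions. The degree $\deg$ in $F$ and the $F$-adic valuation $\val$ extend to $D$. Comparing degrees shows that for $\Gamma\in M_d(D)$ and large $N$,
\begin{equation}\label{e:degree}
\Gamma+F^N\text{ is invertible, and the entries of its inverse have negative degree.}
\end{equation}

\subsection{Group rings}
The ring $k[G]$ is stably finite if the field $k$ has characteristic zero \cite{Kap} or if $G$ is sofic \cite{ES}. If $\F_p[G]$ is stably finite, then so is $k[G]$ for every field $k$ of characteristic $p$ \cite[Corollary 1.8]{BF}. The next result comes from recent preprints. We use it only for the ``only if'' in the last sentence of Theorem~\ref{t:A} and for the converse in Theorem~\ref{t:C}.

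\begin{theorem}[{\cite{OAI,BLMM}, \cite[Corollary 9.13]{LM}}]\label{t:counter}
For every prime $\ell$, there is a group $H$ such that $\F_\ell[H]$ is not directly finite.
\end{theorem}

Invertibility and right invertibility lift modulo nilpotent ideals. If a $2\times2$ block matrix $(t_{ij})$ has $t_{22}$ invertible, then invertible row and column operations turn it into $\operatorname{diag}(t_{11}-t_{12}t_{22}^{-1}t_{21},\,t_{22})$. The first entry is the \emph{Schur complement}.

\subsection{Sofic groups}
The group $G$ is \emph{sofic} if the following holds for every finite $E\subset G$ and every $\varepsilon>0$. There are a nonempty finite set $\VV$, permutations $v\mapsto vg$ of $\VV$ for $g\in G$, and a subset $\VV'$ with $|\VV'|\geq(1-\varepsilon)|\VV|$, such that $v1_G=v$ and $(vg)h=v(gh)$ for $v\in\VV'$ and $g,h\in E$, and $g\mapsto vg$ is injective on $E$ for $v\in\VV'$.

\section{Induced maps and weak pre-injectivity}\label{s:induced}

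Every $\tau\in CA_{algr}(G,X,K)$ can be written as
\begin{equation}\label{e:coeff}
\tau(c)(h)=\prod_{i\in I}\tau_i\big(c(hg_i)\big),
\end{equation}
where $I$ is finite, $g_i\in G$, and the \emph{coefficients} $\tau_i\in\End(X)$ have pairwise commuting images. We allow repetitions among the $g_i$. The automaton acts on every subquotient of $X$ preserved by the coefficients, and we speak of its properties \emph{on} that subquotient.

Let $X^{(G)}$ be the group of finitely supported configurations. Then $\tau$ is post-surjective, resp.\ pre-injective, exactly when it is surjective, resp.\ injective, on $X^{(G)}$. We call $\tau$ \emph{uniformly post-surjective} if $\tau(X^E)\supset X^{\{1_G\}}$ for some finite $E$. In that case $\tau(X^{\Omega E})\supset X^\Omega$ for all finite $\Omega$. If $X$ is commutative, we identify $\tau$ with $\sum\tau_ig_i\in\End(X)[G]$. It acts on $X^{(G)}$ by left multiplication, where $c$ is written as $\sum c(h)h^{-1}$.

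Put $\Ker_\Omega\tau=X^\Omega\cap\Ker\tau$. As in \cite{Ph20}, $\tau$ is \emph{$\two$-pre-injective} if $\dim\tau(X^\Omega)=\dim X^\Omega$ for all finite $\Omega$, that is, if every $\Ker_\Omega\tau$ is finite.

\begin{lemma}\label{l:kernel}
The automaton $\tau$ is $\one$-pre-injective if and only if every $\Ker_\Omega\tau$ is finite and contained in $(X^\circ)^\Omega$.
\end{lemma}

\begin{proof}
Finiteness is necessary by \cite[Corollary 4.3]{Ph21}. If $\Ker_\Omega\tau\not\subset(X^\circ)^\Omega$, then the complement of $(X^\circ)^\Omega$ has the same image as $X^\Omega$. Conversely, if both conditions hold, the components of $X^\Omega$ have disjoint images of full dimension. A proper closed subset meets some component in smaller dimension, so its image is proper.
\end{proof}

In particular, if a power of $\tau$ is $\one$-pre-injective, then so is $\tau$.

\begin{lemma}\label{l:ext}
Let $N\subset X$ be a closed normal subgroup preserved by the coefficients of $\tau$.
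\begin{enumerate}[\rm(i)]
\item A post-surjective $\tau$ is post-surjective on $X/N$. It is post-surjective on $N$ if it is pre-injective on $X/N$, or if $X$ is commutative and $N=mX$.
\item Each of post-surjectivity, uniform post-surjectivity and $\two$-pre-injectivity holds on $X$ if it holds on $N$ and on $X/N$.
\item If $\tau$ is post-surjective on $N$, then every element of its kernel on $(X/N)^{(G)}$ lifts to its kernel on $X^{(G)}$. If $\tau$ is uniformly post-surjective on $N$ and $\two$-pre-injective on $X$, then it is $\two$-pre-injective on $X/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are diagram chases. For (iii), lift a kernel element to $x\in X^\Omega$, choose $y\in N^{(G)}$ with $\tau(y)=\tau(x)$, and take $xy^{-1}$. In the uniform case, the support of $y$ can be bounded in terms of $\Omega$.
\end{proof}

For a vector group $V$ in characteristic $p$, put $P(V)=\Hom(\Ga,V)\otimes_RD$. This right $D$-vector space has dimension $\dim V$. The functor $P$ is left exact, so by dimension it is exact and sends isogenies to isomorphisms.

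\begin{lemma}\label{l:vector}
An automaton $t\in M_d(R[G])$ on $\Ga^d$ is $\two$-pre-injective if and only if it is injective on $D[G]^d$. If it is right invertible over $D[G]$, then it is uniformly post-surjective.
\end{lemma}

\begin{proof}
The group $\Ker_\Omega t$ is infinite exactly when it receives a nonzero homomorphism from $\Ga$. Such a homomorphism is a vector in $R[G]^d$ killed by $t$. Both assertions now follow by clearing denominators on the right, since nonzero elements of $R$ are surjective on $\Ga$.
\end{proof}

\section{Rigidity of the noncommutative part}\label{s:rigid}

Let $\tau$ be given by \eqref{e:coeff}. Put $Y_i=\tau_i(X)$, and define $\theta\in\End(X)$ by $\theta(x)=\prod_i\tau_i(x)$.

\begin{lemma}\label{l:derived}
Suppose that $\tau$ is surjective or post-surjective.
\begin{enumerate}[\rm(i)]
\item Each $\tau_i$ preserves $Z$, and multiplication $\prod_iY_iZ/Z\to X/Z$ is bijective.
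\item The map $\theta$ is surjective on $X/Z$ and on $X'$.
\item On $X'$, the automaton $\tau$ is post-surjective and $\two$-pre-injective. If $X$ is finite, it is injective on $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every finite pattern occurs in the image of $\tau$. In particular, the commuting subgroups $Y_i$ generate $X$, so an element of $Y_i$ that commutes with $Y_i$ is central. This applies to $\tau_i(Z)$, and also to $y_i$ whenever $\prod_jy_j\in Z$ with $y_j\in Y_j$. This proves (i).

Fix $i$ and $y\in Y_i$. Choose $c$ with $\tau(c)(g_i^{-1})=y$, and with $\tau(c)(g_j^{-1})=e$ whenever $g_j\neq g_i$. Put $x=c(1_G)$. The $j$-th factor of $\tau(c)(g_j^{-1})$ in \eqref{e:coeff} is $\tau_j(x)$. Hence (i) gives
\[
\tau_i(x)\in yZ,\qquad \tau_j(x)\in Z\quad(j\neq i).
\]
So $\theta$ is surjective on $X/Z$. Taking commutators of such elements $x$, we see that $\nu=(\tau_i)_i\colon X'\to\prod_iY_i'$ is surjective, where the product is external. The multiplication $m\colon\prod_iY_i'\to X'$ is also surjective, and $\theta=m\nu$ on $X'$. This proves (ii).

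It follows that $m$ and $\nu$ have finite kernels, and that they are bijective if $X$ is finite. On $X'$, the automaton $\tau$ first applies $\nu$ at each site, then shifts the $i$-th factor by $g_i$, and then applies $m$ at each site. This proves (iii).
\end{proof}

\begin{corollary}\label{c:reduce}
Let $\tau$ be post-surjective. If it is pre-injective on $Q_0$ and $\two$-pre-injective on $Q^\circ$, then it is $\one$-pre-injective.
\end{corollary}

\begin{proof}
By Lemmas~\ref{l:derived} and~\ref{l:ext}(ii), $\tau$ is $\two$-pre-injective. Lemma~\ref{l:derived} for the finite group $X_0$ shows that $\tau$ is injective on $(X_0)'$. Since $X_0/(X_0)'=Q_0$, it is pre-injective on $X_0$. Now apply Lemma~\ref{l:kernel}.
\end{proof}

Let $\phi\colon Z\to Q$ be the natural map, and put
\[
\EE=\{\beta\in\End(Q):\beta\phi\in\phi\End(Z)\},\qquad \II=\phi\Hom(Q,Z).
\]
Then $\EE$ is a ring and $\II$ is a two-sided ideal of $\EE$. Every endomorphism of $X$ that preserves $Z$ induces an element of $\EE$. We let $u\in\Hom(Q,Z)=\Hom(X,Z)$ act on $Q$ as $\phi u$.

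\begin{proposition}\label{p:inverse}
Let $\tau$ be post-surjective. After replacing $\tau$ by a power, the induced automaton $t\in\EE[G]$ on $Q$ satisfies
\[
t^-t\equiv tt^-\equiv\theta^2\pmod{\II[G]}
\]
for some $t^-\in\EE[G]$ and some surjective endomorphism $\theta$ of $X$.
\end{proposition}

\begin{proof}
For a word $w=i_1\cdots i_n$ over $I$, put $\tau_w=\tau_{i_1}\cdots\tau_{i_n}$ and $g_w=g_{i_1}\cdots g_{i_n}$. These data present $\tau^n$ in the form \eqref{e:coeff}. Put $\bar Y_w=\tau_w(X)Z/Z$, and let $L_n$ be the set of words of length $n$ with $\bar Y_w\neq1$. Since the $\tau_i$ preserve $Z$, a subword of such a word has the same property. By Lemma~\ref{l:derived}(i) for $\tau^n$, the map $\prod_{w\in L_n}\bar Y_w\to X/Z$ is bijective. Therefore
\[
|L_n|\leq\dim(X/Z)+\log_2|(X/Z)_0|.
\]

Every $w\in L_n$ extends on the right to a word of $L_{n+1}$, because the groups $\bar Y_{wi}$ generate $\bar Y_w$. It also extends on the left. Otherwise $\theta$ would kill $\bar Y_w$. As $\theta$ is surjective on $X/Z$, the group $\bar Y_w$ would be finite and contained in $(X/Z)^\circ=\prod_{w'}\bar Y_{w'}^\circ$, hence trivial.

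So the prefix and suffix maps $L_{n+1}\to L_n$ are surjective. They are therefore bijective for all $n\geq n_0$, for some $n_0\geq1$. Thus there is a permutation of $L_{n_0}$ that takes each window of length $n_0$ in a word of $L_n$ to the next window. Let $n\geq n_0$ be a multiple of the order of this permutation. If $ww'\in L_{2n}$ with $w,w'$ of length $n$, then $w$ and $w'$ have the same first $n_0$ letters, and so $w=w'$.

After replacing $\tau$ by $\tau^n$, we thus have $\tau_i\tau_j(X)\subset Z$ for $i\neq j$. Write $t=\sum t_ig_i$ and put $t^-=\sum t_ig_i^{-1}$. Since $t_it_j\in\II$ for $i\neq j$, the elements $t^-t$, $tt^-$ and $\theta^2$ are all congruent to $\sum t_i^2$.

Finally, $\sum_ht(c)(h)=\theta(\sum_hc(h))$ for $c\in Q^{(G)}$, so $\theta$ is surjective on $Q$. It is surjective on $X'$ by Lemma~\ref{l:derived}, hence on $X$.
\end{proof}

\section{Uniform post-surjectivity}\label{s:uniform}

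In this section, $C$ is a connected commutative group of dimension $d>0$, and $t\in\End(C)[G]$ is post-surjective. For finite $E\subset G$, put
\[
H_E=t(C^E)\cap C^{\{1_G\}}\subset C.
\]
These closed subgroups form a directed family with union $C$. They are used in \cite[Lemma 5.3]{Ph21} over uncountable fields.

\begin{proposition}\label{p:zero}
Suppose that $K$ has characteristic zero, or that $C$ is semi-abelian and $K$ is not algebraic over a finite field. Then $t$ is $\two$-pre-injective.
\end{proposition}

\begin{proof}
Choose $E$ with $\dim H_E$ maximal. Then $H_E$ has finite index in $H_{E'}$ for all $E'\supset E$, so $C/H_E$ is a torsion group. By (F2), $H_E=C$.

Let $T$ be the Lie algebra functor in characteristic zero, and the rational $\ell$-adic Tate module with $\ell\neq p$ in characteristic $p$. On the connected subgroups of powers of $C$, this additive functor preserves injections and surjections, and it kills no nonzero group. Its values are finite-dimensional vector spaces over a field $k$ of characteristic zero.

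Some connected subgroup of $C^E$ is mapped by $t$ onto $C^{\{1_G\}}$. Hence $T(t)\in\End_k(TC)[G]$ is right invertible. By Kaplansky's theorem it is invertible. So $T$ kills $(\Ker_\Omega t)^\circ$, which is therefore zero.
\end{proof}

\begin{proposition}\label{p:large}
Suppose that $K$ has infinite transcendence degree over $\F_p$, that $C=\Ga^d$, and that $\F_p[G]$ is stably finite. Then $t$ is $\two$-pre-injective.
\end{proposition}

\begin{proof}
The automaton $t$ is defined over a finitely generated field $K_0$, so each $H_E$ is stable under $\operatorname{Aut}(K/K_0)$. Choose $E$ such that $H_E$ contains a point with transcendental coordinate over $K_0$ on each coordinate axis. These points have infinite orbits, so $H_E=C$.

Each axis is then the image under $t$ of a vector subgroup of $C^E$, and hence the image of a homomorphism $\Ga\to C^E$ followed by $t$. This gives $h\in M_d(R[G])$ with $th=\operatorname{diag}(r_1,\dots,r_d)$, where $0\neq r_i\in R$.

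If the conclusion fails, then $tv=0$ for some nonzero $v\in R[G]^d$. The nonzero scalars occurring in these two equations, together with their inverses, generate a ring that maps to a finite field $\F_q$. So both equations hold over $\F_q\{F\}[G]$, with $r_i\neq0$ and $v\neq0$.

For $q=p^s$, the domain $\F_q\{F\}$ is finite over its center $\F_p[F^s]$. It therefore embeds in a finite-dimensional division algebra over $k=\F_p(F^s)$. We obtain a right invertible left zero divisor in a matrix ring over $k[G]$. This contradicts stable finiteness.
\end{proof}

The next argument does not use uniform post-surjectivity. It combines the dimension count of \cite[Section 6]{Ph21} with the polynomial method.

\begin{proposition}\label{p:sofic}
Suppose that $G$ is sofic, that $K$ has characteristic $p$, and that $C$ is semi-abelian or a vector group. Then $t$ is $\two$-pre-injective.
\end{proposition}

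\begin{proof}
Write $t=\sum_{g\in M}t_gg$, and suppose that $\Ker_\Omega t$ is infinite. Fix a finite set $\Sigma\subset C$, a finite $E\supset\Omega$ with $\Sigma\subset H_E$, and $\varepsilon>0$. Take a sofic approximation $\VV'\subset\VV$ for $\varepsilon$ and a finite set containing $1_G$, $M$, $E$ and $EM^{-1}$. Define
\[
\Phi\colon C^{\VV}\to C^{\VV'},\qquad\Phi(x)(v)=\sum_{g\in M}t_g\,x(vg).
\]
For $v\in\VV'$ and $c\in C^E$, transport $c$ and $t(c)$ to $\VV$ by $h\mapsto vh$. Then $\Phi$ sends the copy of $c$ to the restriction of the copy of $t(c)$. Hence the image of $\Phi$ contains $\Sigma^{\VV'}$.

A greedy choice gives at least $|\VV'|/|\Omega|^2$ disjoint sets $v\Omega$ with $v\in\VV'$. Each supports a copy of $\Ker_\Omega t$ in $\Ker\Phi$. So the dimension $m$ of the image satisfies
\begin{equation}\label{e:dim}
m\leq\big(d-(1-\varepsilon)|\Omega|^{-2}\big)|\VV|.
\end{equation}

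If $C$ is semi-abelian, take $\Sigma=C[\ell]$ for a prime $\ell\neq p$. The image is divisible and contains all $\ell$-torsion points. The cokernel is thus a semi-abelian variety without $\ell$-torsion, so it is zero. Then $m\geq(1-\varepsilon)d|\VV|$, which contradicts \eqref{e:dim} for small $\varepsilon$.

If $C=\Ga^d$, take $\Sigma=\Sigma_0^d$ with $\Sigma_0\subset K$ of cardinality $s$. The image of $\Phi$ is the sum of the images of the coordinate axes, and $m$ of these axes suffice. Restrict $\Phi$ to their span $\Ga^m$. Each variable occurs in at most $d|M|$ coordinates of $\Phi$, with degree at most some $q$ depending only on $t$. Put $\kappa=d|M|q$.

The $s^{d|\VV'|}$ monomials on $C^{\VV'}$ with all partial degrees less than $s$ are linearly independent on $\Sigma^{\VV'}$. They therefore pull back to linearly independent polynomials in $m$ variables with partial degrees less than $\kappa s$. Thus $s^{d|\VV'|}\leq(\kappa s)^m$. Using \eqref{e:dim} and letting $\varepsilon\to0$, we get
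\[
d\log s\leq(d-|\Omega|^{-2})\log(\kappa s),
\]
which is false for large $s$.
\end{proof}

\section{Dual surjunctivity for $CA_{algr}$}\label{s:dual}

We include a short proof of the finite abelian case (cf.\ \cite{BF}).

\begin{lemma}\label{l:finite}
Let $B$ be a finite abelian group such that $M_n(\F_\ell[G])$ is directly finite whenever $(\Z/\ell^k\Z)^n$ is a direct factor of $B$. Then every post-surjective $\sigma\in\End(B)[G]$ is invertible.
\end{lemma}

\begin{proof}
We may assume that $B=B_1\oplus B_2$, where $B_2=(\Z/\ell^k\Z)^n\neq0$ and $\ell^{k-1}B_1=0$. The automaton is post-surjective on $\ell^{k-1}B=\F_\ell^n$, where it acts as the block $\sigma_{22}$ modulo $\ell$. So $\sigma_{22}$ is right invertible modulo $\ell$, hence invertible. Its Schur complement is post-surjective on $B_1$, and we conclude by induction on $|B|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
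Suppose that $X=(\Z/\ell^k\Z)^n\times Y$ and that $M_n(\F_\ell[G])$ is not directly finite. Lifting modulo $\ell$, we find $ab=1\neq ba$ in $M_n((\Z/\ell^k\Z)[G])$. The automaton $a\times\mathrm{Id}$ is post-surjective. Since $a(1-ba)=0$, it is not $\one$-pre-injective by Lemma~\ref{l:kernel}. This proves necessity, in any characteristic.

For sufficiency, write $X=B\times Y$ with $B$ finite abelian of maximal order. We claim that every homomorphism $u\colon Y\to Z(Y)$ acts nilpotently on $Y_0$. Since $Z(Y)^\circ$ is divisible, $Z(Y)\to Z(Y)_0$ has a section. Composing $u$ with this projection and its section, we may assume that $u$ has finite image, without changing its action on $Y_0$. The powers of $u$ then form a finite semigroup, so one of them is idempotent. Its image is a finite abelian direct factor of $Y$, hence trivial. This proves the claim.

Let $\tau$ be post-surjective. We may replace it by the power given by Proposition~\ref{p:inverse}. Let $\Lambda\supset J$ be the images of $\EE\supset\II$ in the finite ring $\End(Q_0)$, and write $Q_0=B\oplus(Y/Y')_0$. The projection onto $B$ lies in $J$. Let $f$ be the complementary projection. Then $f\Lambda f/fJf=\Lambda/J$. By the claim, the ideal $fJf$ of $f\Lambda f$ is nil, hence nilpotent.

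The map $\theta$ is a unit of $\Lambda$, so $t$ is invertible in $(\Lambda/J)[G]$. It follows that the block $ftf$ is invertible. Its Schur complement is post-surjective on $B$, hence invertible by Lemma~\ref{l:finite}. Thus $t$ is invertible on $Q_0$.

By Lemma~\ref{l:ext}(i), $t$ is post-surjective on $Q^\circ$. It is $\two$-pre-injective there by Proposition~\ref{p:zero}, and Corollary~\ref{c:reduce} applies. The last sentence of the theorem now follows from Theorem~\ref{t:counter}.
\end{proof}

In characteristic $p$, let $S=p^NQ^\circ$ for large $N$, and put $C_k=p^{k-1}Q^\circ/p^kQ^\circ$. Thus $Q^\circ$ is an iterated extension of the semi-abelian variety $S$ and finitely many vector groups $C_k$.

\begin{proof}[Proof of Theorem~\ref{t:B}]
The alphabets $(\Z/\ell\Z)^n$ show that stable finiteness is necessary in (ii). In the remaining assertions all rings $\F_\ell[G]$ are stably finite, so characteristic zero is covered by Theorem~\ref{t:A}.

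In characteristic $p$, a post-surjective $\tau$ is pre-injective on $Q_0$ by Lemma~\ref{l:finite}. By Lemma~\ref{l:ext}(i), it is post-surjective on $Q^\circ$, on $S$ and on each $C_k$. It is $\two$-pre-injective on $S$ and on each $C_k$, by Proposition~\ref{p:sofic} in case (i) and by Propositions~\ref{p:zero} and~\ref{p:large} in case (ii). We conclude by Lemma~\ref{l:ext}(ii) and Corollary~\ref{c:reduce}.
\end{proof}

\section{Alphabets in positive characteristic}\label{s:p}

Throughout this section, $K\neq\overline{\F}_p$ has characteristic $p$. For $\theta\in\End(X)$ and $w\in\Hom(Q,Z)[G]$, we write $\theta+w$ for the automaton $c\mapsto\theta(c)w(c)$. It agrees with $\theta$ on $X'$.

\subsection{Central perturbations}
Let $U_k\subset C_k$ be the image of $p^{k-1}(Q[p^k])^\circ$. The subgroups $V_k\subset U_k$ are stable under $\EE$, and $\II$ acts as zero on $U_k/V_k$.

\begin{lemma}\label{l:blocks}
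Let $t\in\EE[G]$.
\begin{enumerate}[\rm(i)]
\item If $t$ is $\two$-pre-injective on $S$ and on all $V_k$ and $U_k/V_k$, then it is $\two$-pre-injective on $Q^\circ$.
\item If $t$ is uniformly post-surjective on $S$ and right invertible on all $P(V_k)$ and $P(U_k/V_k)$, then it is uniformly post-surjective on every $p^jQ^\circ$, $j\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $p\colon C_k\to C_{k+1}$ is the image of $p^{k-1}(Q^\circ[p^k])$. So $C_k/U_k\to C_{k+1}$ is an isogeny. By downward induction, $t$ is block triangular on $P(C_k)$, with diagonal blocks $P(V_j)$ and $P(U_j/V_j)$ for $j\geq k$. Now apply Lemmas~\ref{l:vector} and~\ref{l:ext}(ii).
\end{proof}

\begin{lemma}\label{l:perturb}
Let $d=\dim V_k>0$. There are isogenies $\iota_k\colon\Ga^d\to V_k$ and $\pi_k\colon V_k\to\Ga^d$ with the following property. For every $c\in M_d(R[G])$, some $w_k(c)\in\Hom(Q,Z)[G]$ acts as $\iota_kc\pi_k$ on $V_k$, and as zero on $Q_0$, on $S$ and on $V_j$ for $j\neq k$.
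\end{lemma}

\begin{proof}
By (F3) and (F4), $Z_k$ is generated by images of $W_k$. So some $\iota\colon W_k^d\to Z$ induces an isogeny $\iota_k$ from $W_k^d[p]=\Ga^d$ to $V_k$.

Choose a finite subgroup $B$ with $Q=B+Q^\circ$. The connected group $Q/(B+p^kQ^\circ)$ maps with finite kernel to a power of $W_k$. Selecting $d$ coordinates, we get $\pi\colon Q\to W_k^d$ that induces an isogeny $\pi_k\colon V_k\to W_k^d[p]$. By (F4), lift $c$ to $\tilde c\in\End(W_k^d)[G]$, and put $w_k(c)=\iota\tilde c\pi$.

The coefficients of $w_k(c)$ have connected image, so they vanish on $Q_0$. They kill $p^kQ^\circ$, so they vanish on $S$ and on $V_j$ for $j>k$. For $j<k$, the map $\pi$ sends $Z_j$ into $pW_k^d$. Hence the coefficients send $p^{j-1}Z_j$ into $p^jZ^\circ$ and vanish on $V_j$.
\end{proof}

\begin{lemma}\label{l:nil}
If {\rm(a)} and {\rm(b)} hold, then every $u\in\Hom(Q,Z)$ acts nilpotently on $\Lie V_k$.
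\end{lemma}

\begin{proof}
Suppose that $u$ has an eigenvalue $\lambda\neq0$. We first show that some $u$ has eigenvalue $1$. If $\lambda$ is algebraic over $\F_p$, take a power of $u$.

Otherwise, choose a monic integer polynomial $\chi$ that annihilates the action of $u$ on $S$, and replace $u$ by $u\chi(\phi u)$. It has the nonzero eigenvalue $\lambda\chi(\lambda)$, and it factors through $U=Q/S$. If $m$ is the exponent of $U$, then $u$ takes values in the affine group $A=Z[m]$.

We claim that the differentials of the homomorphisms $U\to A$ form a Zariski closed group. Choose a surjection $\gamma\colon W\times B\to U$ with finite kernel, where $W$ is a product of Witt groups and $B$ is finite. Let $U_1$ be the first infinitesimal neighborhood of $0$ in $U$, and let $T$ be the finite scheme $\gamma^{-1}(U_1)$. The morphisms $T\to A$ form an algebraic group.

Consider the subgroup of restrictions of homomorphisms $W\times B\to A$. It is generated by the image of the algebraic group $\Hom(B,A)$ and by the curves $z\mapsto f\circ[z]$, where $z\in K$ and $f\in\Hom(W,A)$. It is closed by (F1). A linear map $\Lie U\to\Lie A$ is a pointed morphism $U_1\to A$. By faithfully flat descent, it is the differential of a homomorphism exactly when its composite with $\gamma$ lies in this closed subgroup. The claim follows.

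The map $\Lie U\to\Lie(Q^\circ/p^kQ^\circ)$ is onto. So the action on $\Lie V_k$ is a linear function of the differential, and these actions form a closed subgroup of $\End_K(\Lie V_k)$. This subgroup is stable under products and contains a non-nilpotent matrix. It therefore contains a nonzero idempotent, because a closed subsemigroup of a general linear group is a group.

So let $u$ have eigenvalue $1$. Replacing $u$ by $(1+pn)u$ for a suitable integer $n$, we make $1-u$ an isogeny of $S$ without changing the action on any $V_j$. By (a), $1-u$ is bijective on $Q_0$. Put
\[
\theta=1-u+\sum_{j:\,V_j\neq0}w_j(F^N).
\]
For large $N$, it is invertible on each $P(V_j)$ by \eqref{e:degree}. It is the identity on $X'$ and on each $U_j/V_j$. By Lemma~\ref{l:blocks}(ii) for the trivial universe, $\theta$ is surjective on $X$. But it acts on $\Lie V_k$ as the singular map $1-u$, contradicting (b).
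\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{t:C}]
Let $\tau$ be post-surjective, and take $t,t^-,\theta$ as in Proposition~\ref{p:inverse}. On $Q_0$, the map $\theta$ is invertible and the ideal $\II$ is nilpotent by (a). So $t$ is invertible on $Q_0$. It is then post-surjective on $S$ by Lemma~\ref{l:ext}(i), and $\two$-pre-injective there by Proposition~\ref{p:zero}.

On $U_k/V_k$, we have $t^-t=\theta^2$, and $\theta$ is an isogeny. So $t$ is $\two$-pre-injective there.

On $\Lie V_k$, the ideal $\II$ acts as a semigroup of nilpotent matrices by Lemma~\ref{l:nil}. By Levitzki's theorem, it spans a nilpotent ideal in the finite-dimensional $K$-algebra spanned by $\EE$. By (b), $\theta$ is a unit of this algebra. Hence $t$ is injective on $(\Lie V_k)^{(G)}$, and so it is $\two$-pre-injective on $V_k$.

Lemma~\ref{l:blocks}(i) and Corollary~\ref{c:reduce} complete the proof.
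\end{proof}

\subsection{Counter-examples}
For $\delta\in D$, let $R\delta R$ be the set of finite sums $\sum r_i\delta s_i$ with $r_i,s_i\in R$. An element of $R$ is \emph{separable} if it has valuation zero.

\begin{lemma}\label{l:bimodule}
Let $0\neq\delta\in D$ and $n=\max(0,\val\delta)$. Then $F^n\in R\delta R$. If $\val\delta\geq0$ and $\delta\notin R$, then $R\delta R$ contains every element of valuation at least $n$.
\end{lemma}

\begin{proof}
Multiplying $\delta$ by a separable element and a power of $F$, we get $f\in R\cap R\delta R$ of valuation $n$. For $m\neq n$ and a suitable $\lambda$, the operation $f\mapsto f\lambda-\lambda^{p^m}f$ removes the term in $F^m$ and keeps the term in $F^n$. Hence $F^n\in R\delta R$.

For the second assertion, write $\delta=sr^{-1}$ with $r$ separable, and put $\omega=(F-1)^{-1}$. Since $\delta\notin R$, there is a root $x$ of $r$ with $s(x)\neq0$. Write $r=r'(F-1)x^{-1}$ with $r'\in R$. Then $\delta r'=sx\omega\equiv s(x)\omega$ modulo $R$. So $\omega\in R\delta R+R$.

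Now let $\rho\in R$ be any separable element of positive degree, and let $x_1,\dots,x_m$ be an $\F_p$-basis of its roots. Let $\rho_i$ be the separable element whose roots are spanned by the $x_j$ with $j\neq i$, normalized by $\rho_i(x_i)=1$. Then $(F-1)\rho_i\in K^*\rho$, so $\rho_i\rho^{-1}\in\omega K$. The $\rho_i$ have no common nonzero root, so they generate $R$ as a left ideal. Hence $\rho^{-1}\in R\omega R$.

Thus $R\delta R+R$ contains all elements of nonnegative valuation. If such an element has valuation at least $n$, then so does its summand in $R$, and this summand lies in $RF^n\subset R\delta R$.
\end{proof}

\begin{lemma}\label{l:psi}
A commutative algebraic group $A$ of finite exponent has an endomorphism with zero differential that induces the identity of $A_0$.
\end{lemma}

\begin{proof}
It suffices to find $\chi\colon A\to A^\circ$ whose differential is the identity, and to take $1-\chi$. Choose a finite subgroup $B$ with $A=B+A^\circ$. Factor an isogeny from a product of Witt groups as $W\to A_1\to A^\circ$, with the first map bijective and the second \'etale. Let $B_1\subset W$ be the preimage of $B\cap A^\circ$.

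Each point of order $p$ in $W_k$ is killed by some $1-[\lambda]F$. Composing such maps on the factors of $W$, we find $\psi\in\End(W)$ with zero differential such that $1-\psi$ kills $B_1$. The power $\psi^N$ factors through $F^N$. So for large $N$ it descends to an endomorphism of $A_1$ with zero differential. Then $1-\psi^N$ factors through $A_1/B_1=A/B$, and we take for $\chi$ the composite $A\to A/B\to A_1\to A^\circ$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{t:C}]
For a prime $\ell$, take $H$ and $ab=1\neq ba$ in $\F_\ell[H]$ from Theorem~\ref{t:counter}. Let $G=H\times H$. We regard $a$ and $b$ as coming from the first factor. In the second factor, we use Jacobson's matrix units $E_{ij}=b^i(1-ba)a^j$ for $i,j\geq0$ \cite{Jac}. They commute with $a$ and $b$. The element
\[
\eta=1-(1-a)E_{00}
\]
has the right inverse $1-(1-b)E_{00}$, and it kills $(1-ba)E_{00}\neq0$.

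\smallskip
\textbf{Case 1: (b) fails.} Take $\ell=p$, and let $\theta$ be surjective on $X$ and singular on $\Lie V_k$. On $V_k\simeq\Ga^d$, it is a matrix over $R$ that is invertible over $D$ and singular modulo $F$. If $\mathcal O$ is the valuation ring of $D$, then $\mathcal O^d/\theta^n\mathcal O^d$ has length at least $n$. So the entries of the matrices $\theta^{-n}$ have valuations unbounded below.

After replacing $\theta$ by a power, some entry of $\pi_k\theta^{-1}\iota_k$ has valuation at most $0$. Lemma~\ref{l:bimodule} gives rows $x_i$ and columns $y_i$ over $R$ with $\sum_{i=1}^nx_i\pi_k\theta^{-1}\iota_ky_i=1$. Put
\[
x=\sum_ix_iE_{0i},\qquad y=\sum_iy_iE_{i0},\qquad\tau=\theta-w_k\big(y(1-a)x\big).
\]
On $P(V_k)$, we have $\theta^{-1}\tau=1-\alpha\beta$, where $\alpha=\theta^{-1}\iota_ky$ and $\beta=(1-a)x\pi_k$. Moreover $1-\beta\alpha=\eta$. If $\eta\eta'=1$, then $(1-\alpha\beta)(1+\alpha\eta'\beta)=1$. If $\eta z=0$ with $z\neq0$, then $1-\alpha\beta$ kills $\alpha z\neq0$. So $\tau$ is right invertible on $P(V_k)$, and it is not $\two$-pre-injective on $V_k$.

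On $X'$, $Q_0$, $S$ and all other blocks of Lemma~\ref{l:blocks}, $\tau$ acts as $\theta$. Hence $\tau$ is uniformly post-surjective on $X$, and also on the preimage $N$ of $p^kQ^\circ$ in $X$. Since $V_k\subset X/N$, Lemma~\ref{l:ext}(iii) shows that $\tau$ is not $\two$-pre-injective. This settles the case of connected $X$, for which (a) always holds.

\smallskip
\textbf{Case 2: $X$ is affine and (a) fails.} Let $u\colon Q\to Z$ be non-nilpotent on $Q_0$. The group $Z$ is the product of a torus and a group $A$ of finite exponent. Projecting to $A$ and using Lemma~\ref{l:psi}, we may assume that $u$ kills $S$ and has zero differential. After taking a power and an integer multiple, $u$ acts on $Q_0$ as a projection onto a nonzero $\ell$-group, for some prime $\ell$. If $\ell\neq p$, we choose the multiple to be divisible by $p$, so that $u$ is zero on all $V_k$.

Let $z\in\Z[G]$ lift $(1-a)E_{00}\in\F_\ell[G]$. We shall choose $m\geq1$ and matrices $c_k$ such that
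\[
\tau=1-u^mz+\sum_{k:\,V_k\neq0}w_k(c_k)
\]
is invertible on every $P(V_k)$. If $\ell\neq p$, take $m=1$ and $c_k=0$.

Let $\ell=p$, and put $\gamma=\pi_k\iota_k$. For large $N$, the matrix
\[
\Delta=(\gamma^{-1}+F^N)^{-1}=(1+\gamma F^N)^{-1}\gamma
\]
has entries of nonnegative valuation, and they have negative degree by \eqref{e:degree}. So its nonzero entries do not lie in $R$. Since $u$ has zero differential, the valuations of the entries of $\Gamma=\iota_k^{-1}u^m\pi_k^{-1}$ tend to infinity with $m$. Fix $m$ large enough for all $k$. By Lemma~\ref{l:bimodule}, we can write $\Gamma=\sum_{i=1}^nx_i\Delta y_i$ with $x_i,y_i\in M_d(R)$. Put
\[
c_k=\sum_{i=1}^n\big(F^NE_{ii}+x_iE_{0i}-y_i(1-a)E_{i0}\big).
\]
Then $\iota_k^{-1}\tau\pi_k^{-1}=\gamma^{-1}-\Gamma(1-a)E_{00}+c_k$. It acts as $\gamma^{-1}$ on the complement of $\sum_{i=0}^nE_{ii}$. Its block with indices $1,\dots,n$ is diagonal with entries $\Delta^{-1}$, and the Schur complement of this block is
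\[
\gamma^{-1}-\Gamma(1-a)+\sum_ix_i\Delta y_i(1-a)=\gamma^{-1}.
\]
So $\tau$ is invertible on $P(V_k)$, as required.

The automaton $\tau$ is the identity on $X'$, on $S$ and on each $U_k/V_k$. By Lemma~\ref{l:blocks}, it is post-surjective on $X'X^\circ$. On $Q_0=X/X'X^\circ$, it acts as a lift of $\eta$ on the image of $u$, and as the identity on the kernel of $u$. So it is post-surjective and not pre-injective on $Q_0$. By Lemma~\ref{l:ext}, $\tau$ is post-surjective and kills an element of $X^{(G)}$ outside $(X^\circ)^{(G)}$. It is not $\one$-pre-injective by Lemma~\ref{l:kernel}.
\end{proof}

\section{Myhill and Moore properties of $CA_{algr}$}\label{s:goe}

Let $G$ be amenable. For finite alphabets, surjectivity is equivalent to pre-injectivity \cite{CMS}. For connected algebraic groups, it is equivalent to $\one$-pre-injectivity \cite{Ph20}, and hence to $\two$-pre-injectivity by Lemma~\ref{l:kernel}.

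In this section, $\Omega$ is a finite symmetric memory set containing $1_G$, enlarged as needed, and $E$ runs through a F\o lner net. Thus $|E\Omega^2|-|E|=o(|E|)$. We choose $T\subset E$ with $|T|\geq|E|/|\Omega|^2$ such that the sets $g\Omega$, $g\in T$, are disjoint.

\begin{proof}[Proof of the equivalence in Theorem~\ref{t:D}]
Let $\tau$ be surjective. It is then surjective, hence pre-injective, on $X_0$. The induced surjection $X^{E\Omega}\to X^E$ has kernel of dimension $o(|E|)$, and this kernel contains $|T|$ disjointly supported copies of $\Ker_\Omega\tau$. So $\Ker_\Omega\tau$ is finite, and $\tau$ is $\one$-pre-injective. This recovers \cite[Theorem B(ii)]{Ph21}.

Conversely, let $\tau$ be $\one$-pre-injective. It is surjective on $X^\circ$, so it suffices to show that it is pre-injective on $X_0$. If not, there is $x\in X^\Omega\setminus(X^\circ)^\Omega$ with $\tau(x)\in(X^\circ)^{(G)}$. For $J\subset T$, let $x_J$ be the product of the translates of $x$ by the elements of $J$. These $2^{|T|}$ elements lie in distinct components of $X^{E\Omega}$. By Lemma~\ref{l:kernel}, their images lie in distinct cosets of $H=\tau((X^\circ)^{E\Omega})$ in $Y=(X^\circ)^{E\Omega^2}$.

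Suppose that $K=\overline{\F}_p$, and let $X$, $\tau$ and $x$ be defined over $\F_q$. By Lang's theorem, isogenous connected groups have equally many rational points \cite[\S16]{Bor}. So
\[
2^{|T|}\leq[Y(\F_q):H(\F_q)]=|X^\circ(\F_q)|^{|E\Omega^2|-|E\Omega|},
\]
which is false for large $E$.

Suppose that $K$ has characteristic zero. Let $N_0=X^\circ$ and $N_{i+1}=N_i'$. The automaton $\tau$ is $\two$-pre-injective on $N_i$, hence surjective there. It is therefore surjective, and so $\two$-pre-injective, on $A=N_i/N_{i+1}$. We show by induction on $i$ that some $x\in X^{(G)}\setminus(X^\circ)^{(G)}$ has $\tau(x)\in N_i^{(G)}$. The case $i=0$ is our assumption.

Let $x\in X^\Omega$ be such an element for $i$. By (F1) for the group $X^\Omega\cap\tau^{-1}(N_i^G)$, we may assume that $x$ has finite order $m$. The classes of the $\tau(x_J)$ in $A^{E\Omega^2}/\tau(A^{E\Omega})$ are then killed by $m$. This group is connected and commutative of dimension $o(|E|)$. By (F2), the classes coincide for some $J\neq J'$ when $E$ is large. Hence there is $y\in N_i^{E\Omega}$ with $\tau(x_J^{-1}x_{J'}y)\in N_{i+1}^{(G)}$. This completes the induction.

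For large $i$, we have $N_i=N_i'$. Then $\tau$ is post-surjective on $N_i$ by Lemma~\ref{l:derived}. So we can correct $x$ by an element of $N_i^{(G)}$ to make $\tau(x)$ trivial. This contradicts Lemma~\ref{l:kernel}.
\end{proof}

The following example completes the proof of Theorem~\ref{t:D}. It shows that \cite[Theorem B(i)]{Ph21} needs a hypothesis on the field.

\begin{example}
Let $K$ have characteristic $p$, and let $\lambda\in K$ be transcendental over $\F_p$. Take $X=\F_p\times\Ga$ and $G=\Z$, and put
\[
\tau(a,x)(n)=\big(0,\ a(n)+x(n+1)-\lambda x(n)\big).
\]
This automaton is not surjective. Suppose that $(a,x)$ has finite support and lies in the kernel. Multiplying the second coordinate by $\lambda^{-n}$ and summing over $n$ gives $\sum_na(n)\lambda^{-n}=0$, so $a=0$. Then $x(n+1)=\lambda x(n)$ for all $n$, so $x=0$. Thus $\tau$ is pre-injective.
\end{example}

\end{document}
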